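\documentclass{article}
\usepackage[letterpaper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmax}{p_{\max}}

\title{Guessing Representations of Sibson $\alpha$-Mutual Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximal leakage is defined by guessing a randomized function $U$ of $X$ from $Y$, and it equals Sibson's information of order infinity. Esposito, Gastpar and Issa sought a representation of this kind at finite orders and obtained an inequality. We prove an exact representation at every order $\alpha\neq0,1$, with no absolute continuity assumption. We also evaluate the functional they proposed and find its sharp relation to Sibson's information. We then ask what can be represented with guessing probabilities alone. No function of the prior and posterior guessing probabilities gives $I_\alpha$ for $1<\alpha<\infty$, even up to constant factors. For finite memoryless sources, we determine the exact exponential trade-off between these two probabilities and the average and worst-case probabilities of guessing $U$ from $X$. It yields representations of Sibson's information and capacity, the optimal constant in a Fano-type inequality, and the exact exponent of one-way agreement distillation.
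\end{abstract}

\section{Introduction}

Let $\alpha>1$ and $\beta=\alpha/(\alpha-1)$. The main variational representation of Esposito, Gastpar and Issa~\cite[Theorem 5.4]{EGI} states that, if $P_{XY}\ll P_XP_Y$, Sibson $\alpha$-mutual information~\cite{Sibson} satisfies
\begin{equation}\label{eq:EGI}
\exp\Big(\frac{I_\alpha(X,Y)}{\beta}\Big)=\sup_{g\ge0}\frac{\E_{P_{XY}}[g(X,Y)]}{\sup_y\|g(\cdot,y)\|_{L^\beta(P_X)}}.
\end{equation}
At $\alpha=\infty$ more is known. Issa, Wagner and Kamath~\cite{IWK} showed that
\begin{equation}\label{eq:ML}
\exp\big(I_\infty(X,Y)\big)=\sup_{U:\,U-X-Y}\frac{\E[\max_uP_{U|Y}(u|Y)]}{\max_uP_U(u)},
\end{equation}
so the test functions can be taken to come from a game in which a secret $U$ is guessed. A counterpart of~\eqref{eq:ML} for finite $\alpha$ was one of the aims of~\cite{EGI}. The result obtained there is the inequality~\cite[Theorem 9.1]{EGI}
\begin{equation}\label{eq:Theta}
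\exp\Big(\frac{I_\alpha(X,Y)}{\beta}\Big)\ \ge\ \Theta_\alpha:=\sup_{U:\,U-X-Y}\frac{\E_{P_Y}\big[\|P_{U|Y}\|_{L^\alpha(P_U)}\big]}{\big\|\,\|P_{U|X}\|_{L^\beta(P_X)}\big\|_{L^\alpha(P_U)}},
\end{equation}
together with an example in which it is strict.

Other leakage interpretations do not fill this gap. Maximal $\alpha$-leakage~\cite{Liao} takes a supremum over $U$, but gives Sibson's capacity. Generalized gain functions~\cite{KSK} lead back to order infinity for a broad class of gains. The interpretations in~\cite{Ding,KY1,KY2} do give $I_\alpha$, but they concern the estimation of $X$ itself, through generalized means or a tilted prior.

We establish the following results.
\begin{itemize}
\item Replacing $P_U(u)$ in~\eqref{eq:ML} by $\|P_{U|X}(u|\cdot)\|_{L^\beta(P_X)}$ gives exactly $\exp(I_\alpha/\beta)$. A corresponding identity holds for $\alpha<1$, including negative orders (Theorem~\ref{thm:exact}).
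\item This representation, maximal $\alpha$-leakage and $\Theta_\alpha$ belong to one family, which we evaluate (Theorem~\ref{thm:family}). The sharp form of~\eqref{eq:Theta} is $\Theta_\alpha=1$ for $\alpha\le2$ and $\log\Theta_\alpha\le(1-2/\alpha)I_{\alpha-1}$ for $\alpha>2$ (Corollary~\ref{cor:Theta}).
\item The two probabilities in~\eqref{eq:ML} cannot represent $I_\alpha$ for $1<\alpha<\infty$, however they are combined (Theorem~\ref{thm:nogo}).
\item For finite memoryless sources, we find the exact exponent of the probability of guessing $U$ from $Y^n$, under constraints on guessing $U$ blindly and from $X^n$ (Theorem~\ref{thm:exponent}). One additional guessing probability then suffices to represent $I_\alpha$ (Theorem~\ref{thm:regularized}).
\end{itemize}

Theorem~\ref{thm:exponent} also bears on agreement distillation. Bogdanov and Mossel~\cite{BM} and Guruswami and Radhakrishnan~\cite{GR} found the exponent per key bit for certain binary sources with unlimited samples, and Ghazi and Jayram~\cite{GJ} attained it with polynomially many. Moore and Esposito~\cite{ME} recently obtained converse bounds from R\'enyi contraction. To our knowledge, the exact exponent for a general finite source at positive key rates has not been determined before.

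Several of our tools are borrowed. Theorem~\ref{thm:exact} combines the H\"older duality behind~\eqref{eq:EGI} with the shattering construction of~\cite{IWK}, which was used in~\cite{PML} to turn gain functions into secrets. Theorem~\ref{thm:family} uses Maurey's factorization theorem~\cite{Maurey} and the usual entropic duality for norm inequalities (see~\cite{LCCV}). The converse in Theorem~\ref{thm:exponent} uses the change of measure method of~\cite{TW,TaW}, with an auxiliary variable taken from the entropy characterization technique of~\cite{CK}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:var} gives the one-shot representations, Section~\ref{sec:guess} treats guessing probabilities, and Section~\ref{sec:app} gives applications. Proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sibson $\alpha$-Mutual Information}

The alphabets $\X,\Y$ are standard Borel spaces, and logarithms are natural. For $\alpha\in[-\infty,\infty]\setminus\{0,1\}$ put $\beta=\alpha/(\alpha-1)$, with $\beta=1$ if $\alpha=\pm\infty$. For $f\ge0$ on $\X$, write $\|f\|_t=(\E_{P_X}[f^t])^{1/t}$, read as the essential supremum or infimum at $t=\pm\infty$. The $\ell^r$ norm of a vector $v$ is $|v|_r$. We set
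\[
Tf(y)=\E[f(X)\mid Y=y].
\]

For a probability measure $\nu$ on $\X$, let $\ell$ be the density of its absolutely continuous part with respect to $P_X$. Put $h_\alpha(\nu)=\|\ell\|_\alpha$, except that $h_\alpha(\nu)=\infty$ if $\alpha>1$ and $\nu\not\ll P_X$. Define
\[
S_\alpha=\E\big[h_\alpha(P_{X|Y}(\cdot|Y))\big].
\]
For $\alpha>0$, the closed form of $I_\alpha(X,Y)=\min_{Q_Y}D_\alpha(P_{XY}\|P_XQ_Y)$ reads $S_\alpha=\exp(I_\alpha(X,Y)/\beta)$~\cite[Theorem 3.1]{EGI}. For $\alpha<0$, $S_\alpha$ is the extension suggested in~\cite[Section 9.1]{EGI}.

\subsection{Guessing Probabilities}

A \emph{secret} is a finite-valued $U$ with $U-X-Y$. We write $k_u(x)=P_{U|X}(u|x)$, so that $P_{U|Y}(u|y)=Tk_u(y)$. The optimal probabilities of guessing $U$ blindly and from $Y$ are
\[
p(U)=\max_uP_U(u),\qquad p(U|Y)=\E\big[\max_uP_{U|Y}(u|Y)\big],
\]
and similarly for other observations. For finite $\X$ we also use $\pmax(U|X)=\max_{u,x}k_u(x)$.

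\subsection{Finite Alphabets}

When $\X$ and $\Y$ are finite, we delete letters of probability zero and write $W=P_{Y|X}$. A \emph{test distribution} is a law $R=R_{VXY}$ with $V$ finite-valued and $R_{XY}\ll P_{XY}$. Shannon quantities in an optimization over $R$ are computed under $R$, and
\begin{equation}\label{eq:ad}
a=D(R_{X|V}\|P_X|R_V),\qquad d=D(R_{Y|XV}\|W|R_{XV}).
\end{equation}
By the support lemma~\cite{CK}, the values of $R_{XY}$, $H(X|V)$, $H(Y|V)$ and $H(X,Y|V)$ can be preserved with $|\V|\le|\X||\Y|+2$. Hence the extrema over $R$ written below as $\max$ or $\min$ are attained.

\section{Variational Representations}\label{sec:var}

\subsection{An Exact Probabilistic Representation}

\begin{theorem}\label{thm:exact}
Let $P_{XY}$ be arbitrary. For $1<\alpha\le\infty$,
\begin{equation}\label{eq:exact}
\exp\Big(\frac{I_\alpha(X,Y)}{\beta}\Big)=\sup_{U:\,U-X-Y}\frac{p(U|Y)}{\max_u\|k_u\|_\beta}.
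\end{equation}
For $-\infty\le\alpha<1$, $\alpha\ne0$,
\begin{equation}\label{eq:exact2}
S_\alpha=\inf_{U:\,U-X-Y}\frac{\E[\min_uP_{U|Y}(u|Y)]}{\min_u\|k_u\|_\beta},
\end{equation}
where the infimum is over secrets for which the denominator is positive.
\end{theorem}

The proof is in Appendix~\ref{app:exact}. Thus the supremum in~\eqref{eq:EGI} can be restricted to functions $g(x,y)=k_{\hat u(y)}(x)$, and absolute continuity is unnecessary. The numerator in~\eqref{eq:exact2} is the least probability of error in naming a value that $U$ does not take.

\begin{remark}
Suppose that $\beta$ is a positive integer, and let $U_1,\dots,U_\beta$ be copies of $U$ that are conditionally independent given $X$. Then~\eqref{eq:exact} becomes
\[
I_\alpha(X,Y)=\sup_{U:\,U-X-Y}\log\frac{p(U|Y)^\beta}{\max_u\Pr(U_1=\dots=U_\beta=u)}.
\]
One copy gives maximal leakage, and two copies give $I_2$.
\end{remark}

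\subsection{A Two-Parameter Family}

\begin{definition}
For $\alpha,r\in(1,\infty]$, let
\[
\Lambda_{\alpha,r}=\sup_{U:\,U-X-Y}\frac{\E\,|P_{U|Y}(\cdot|Y)|_r}{\big|(\|k_u\|_\beta)_u\big|_r}.
\]
\end{definition}

Theorem~\ref{thm:exact} says that $\Lambda_{\alpha,\infty}=S_\alpha$. On the other edge of the family, $\frac r{r-1}\log\Lambda_{\infty,r}$ is the maximal $r$-leakage of~\cite{Liao}.

\begin{theorem}\label{thm:family}
Let $\alpha,r\in(1,\infty]$.
\begin{enumerate}[i)]
\item $\Lambda_{\alpha,r}$ is the least $\Lambda\in[1,\infty]$ such that, for every finite family of nonnegative $f_u\in L^\beta(P_X)$,
\begin{equation}\label{eq:families}
\E\,\big|(Tf_u(Y))_u\big|_r\le\Lambda\,\big|(\|f_u\|_\beta)_u\big|_r.
\end{equation}
\item If $r<\infty$, then, minimizing over $q>0$ with $\E[q(Y)]=1$,
\begin{equation}\label{eq:maurey}
\Lambda_{\alpha,r}=\min_q\ \sup_{f\ge0,\ \|f\|_\beta=1}\Big(\E\big[Tf(Y)^r\,q(Y)^{1-r}\big]\Big)^{1/r}.
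\end{equation}
\item If $\X$ and $\Y$ are finite, then
\begin{equation}\label{eq:entropic}
\log\Lambda_{\alpha,r}=\max_R\Big\{\Big(1-\frac1r\Big)I(V;Y)-d-\frac a\alpha\Big\}.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:family}. At $r=\infty$, part i) is a form of~\eqref{eq:EGI}, and taking $V=Y$ in part iii) gives the Kullback--Leibler representation of~\cite[Theorem 5.1]{EGI}. For finite $r$ the constant is smaller, as the next result quantifies.

\begin{theorem}\label{thm:sharp}
Let $1<\alpha\le\infty$ and $1<r<\infty$.
\begin{enumerate}[i)]
\item $\Lambda_{\alpha,r}=1$ if and only if $\|Tf\|_{L^r(P_Y)}\le\|f\|_\beta$ for all $f\ge0$. This always holds when $r\le\beta$.
\item If $r>\beta$, then
\[
\log\Lambda_{\alpha,r}\le\Big(\frac1\beta-\frac1r\Big)I_{\alpha(1-1/r)}(X,Y),
\]
with equality whenever $Y=X$ is finite-valued.
\end{enumerate}
\end{theorem}

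\begin{corollary}\label{cor:Theta}
For $1<\alpha<\infty$ we have $\Theta_\alpha=\Lambda_{\alpha,\alpha}$, which is given by Theorem~\ref{thm:family}. In particular,
\begin{equation}\label{eq:sharpTheta}
\Theta_\alpha=1\quad(\alpha\le2),\qquad \Theta_\alpha\le\exp\Big(\frac{\alpha-2}{\alpha}I_{\alpha-1}(X,Y)\Big)\quad(\alpha>2),
\end{equation}
and the second bound is attained whenever $Y=X$ is finite-valued. If $I_\alpha(X,Y)<\infty$, equality holds in~\eqref{eq:Theta} if and only if $X$ and $Y$ are independent.
\end{corollary}

Both results are proved in Appendix~\ref{app:sharp}. Compared with~\eqref{eq:Theta}, the coefficient and the order are both lower.

\begin{remark}
We read $P_{U|Y}$ and $P_{U|X}$ in~\eqref{eq:Theta} as probability mass functions. The example in~\cite{EGI} uses their densities with respect to $P_U$. The bounds~\eqref{eq:sharpTheta} hold under that reading too: apply~\eqref{eq:families} to $f_u=P_U(u)^{1/\alpha-1}k_u$.
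\end{remark}

\section{Representations via Guessing Probabilities}\label{sec:guess}

The denominator in~\eqref{eq:exact} depends on the channel from $X$ to $U$. One would prefer a formula involving only $p(U)$ and $p(U|Y)$, as in~\eqref{eq:ML}. We show that there is none, and then determine what guessing probabilities do represent. All alphabets in this section are finite.

\subsection{Two Probabilities Do Not Suffice}

\begin{theorem}\label{thm:nogo}
Let $1<\alpha<\infty$ and $K>0$. There are pairs $(X,Y)$ and $(X',Y')$ with $I_\alpha(X,Y)>K\,I_\alpha(X',Y')>0$ and
\[
\big\{(p(U),p(U|Y)):U-X-Y\big\}\subseteq\big\{(p(U'),p(U'|Y')):U'-X'-Y'\big\}.
\]
Consequently, there is no function $\Phi$ for which $\sup_U\Phi(p(U),p(U|Y))$ lies between two fixed positive multiples of $I_\alpha(X,Y)$ for all $P_{XY}$.
\end{theorem}

The proof is in Appendix~\ref{app:nogo}. No continuity or monotonicity is required of $\Phi$.

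\subsection{The Exact Exponent}

Let $(X^n,Y^n)$ be i.i.d.\ with law $P_{XY}$. We allow the guesser a hint $M$, which is needed only for Section~\ref{sec:agree}.

\begin{definition}
For $A,B,C,L\ge0$, let $\Gamma_n(A,B,C,L)$ be the supremum of $p(U|Y^n,M)$ over finite-valued $(U,M)$ such that $(U,M)-X^n-Y^n$, the hint $M$ takes at most $e^{nL}$ values, and
\begin{equation}\label{eq:constraints}
p(U)\le e^{-nA},\qquad p(U|X^n)\le e^{-nB},\qquad \pmax(U|X^n)\le e^{-nC}.
\end{equation}
\end{definition}

Given a test distribution $R$ and a function $Z$ of $V$, define, in addition to~\eqref{eq:ad},
\[
b=D(R_{X|Z}\|P_X|R_Z),\qquad c=I(V;Y|Z),\qquad s=\min\{I(Z;X),I(Z;Y)\}.
\]
Note that $a-b=I(V;X|Z)$. Put
\begin{equation}\label{eq:E}
E(A,B,C,L)=\inf_{R,Z}\Big[d+\max\big\{b-s,\ A-c-s-L,\ B+a-b-c-L,\ C+a-c-s-L\big\}\Big].
\end{equation}

\begin{theorem}\label{thm:exponent}
For all $A,B,C,L\ge0$ and every $n\ge1$, we have $\Gamma_n(A,B,C,L)\le e^{-nE(A,B,C,L)}$. Moreover,
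\[
\lim_{n\to\infty}-\frac1n\log\Gamma_n(A,B,C,L)=E(A,B,C,L).
\]
If $B\le C$, then $Z$ can be taken constant, and
\begin{equation}\label{eq:Esimple}
E(A,B,C,L)=\min_R\Big[d+\max\big\{D(R_X\|P_X),\ A-I(V;Y)-L,\ C+a-I(V;Y)-L\big\}\Big].
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:exponent}.

\subsection{Sibson's Information and Capacity}

Let $I^*_\alpha$ be the Sibson capacity of $W$, that is, the maximum of $I_\alpha$ over input distributions. Define
\begin{equation}\label{eq:G}
G_\alpha(X,Y)=\max_R\Big\{\beta I(V;Y)-\beta d-(\beta-1)a-(\beta-1)\big[I(V;Y)-I(V;X)\big]^+\Big\}.
\end{equation}
The \emph{common part}~\cite{GK} of $X$ and $Y$ is the connected component containing $(X,Y)$ in the bipartite graph with edge set $\{(x,y):P_{XY}(x,y)>0\}$.

\begin{theorem}\label{thm:regularized}
Let $1<\alpha<\infty$. With suprema over $U-X^n-Y^n$,
\begin{align}
\lim_{n\to\infty}\frac1n\sup_U\log\frac{p(U|Y^n)^\beta}{p(U)\,\pmax(U|X^n)^{\beta-1}}&=I_\alpha(X,Y),\label{eq:reg1}\\
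\lim_{n\to\infty}\frac1n\sup_U\log\frac{p(U|Y^n)^\beta}{p(U)\,p(U|X^n)^{\beta-1}}&=I_\alpha^*,\label{eq:reg2}\\
\lim_{n\to\infty}\frac1n\sup_U\log\frac{p(U|Y^n)^\beta}{p(U)}&=G_\alpha(X,Y).\label{eq:reg3}
\end{align}
Each limit is also the supremum over $n$. Furthermore, $G_\alpha(X,Y)\le I_\alpha(X,Y)$, with equality if and only if $X$ and $Y$ are conditionally independent given their common part.
\end{theorem}

The proof is in Appendix~\ref{app:regularized}. At $\alpha=\infty$ we have $\beta=1$, and all three ratios reduce to the one in~\eqref{eq:ML}.

\section{Applications}\label{sec:app}

\subsection{Fano-Type Inequalities}

It is shown in~\cite[Corollary 7.3]{EGI} that $p(X|Y)\le(p(X)e^{I_\alpha(X,Y)})^{1/\beta}$. The following restatement of~\eqref{eq:reg3} improves the constant.

\begin{corollary}
For finite alphabets and $1<\alpha<\infty$, every $n$ and every $U-X^n-Y^n$ satisfy
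\[
p(U|Y^n)\le\big(p(U)\,e^{nG_\alpha(X,Y)}\big)^{1/\beta},
\]
and no smaller constant than $G_\alpha(X,Y)$ has this property.
\end{corollary}

Take $n=1$ and $U=X$. By Theorem~\ref{thm:regularized}, the improvement is strict for every dependent pair of full support.

\begin{example}
Let $X,Y$ be uniform bits with correlation $\rho\in(0,1)$. Put $\beta_0=1+\rho$ and $r=1+1/\rho$. Bonami's inequality~\cite{Bonami} gives $\|Tf\|_{L^r}\le\|f\|_{\beta_0}$ for $(X^n,Y^n)$. By Theorem~\ref{thm:sharp} and $k_u\le1$,
\[
p(U|Y^n)\le\Big(\sum_uP_U(u)^{r/\beta_0}\Big)^{1/r}\le p(U)^{\frac{1-\rho}{1+\rho}},
\]
which is the bound of~\cite{BM,GR}. Hence $G_\alpha=0$ for $1<\alpha\le(1+\rho)/(2\rho)$, although $I_\alpha>0$.
\end{example}

\subsection{Agreement Distillation}\label{sec:agree}

Alice observes $X^n$ and, using private randomness, produces a key of min-entropy at least $nA$. She sends at most $nL$ nats to Bob, who observes $Y^n$ and tries to output the same key. The best agreement probability is $\Gamma_n(A,0,0,L)$, so its exact exponent is~\eqref{eq:Esimple} with $C=0$.

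The exponent vanishes precisely when some $V-X-Y$ under $P_{XY}$ satisfies
\[
I(V;X)-I(V;Y)\le L,\qquad A\le I(V;Y)+L.
\]
This agrees with the common randomness capacity of Ahlswede and Csisz\'ar~\cite{AC}. Theorem~\ref{thm:exponent} gives the exact rate of decay above that capacity.

\section{Discussion and Conclusions}

Sibson's information has an exact representation in the form of maximal leakage. At finite order, such a representation needs more than the prior and posterior guessing probabilities. In one shot, the $L^\beta$ norm in~\eqref{eq:exact} supplies what is missing. For memoryless sources, the worst-case probability of guessing $U$ from $X^n$ does so.

Three restrictions remain. The family $\Lambda_{\alpha,r}$ was studied only for $\alpha>1$. Theorems~\ref{thm:exponent} and~\ref{thm:regularized} assume finite alphabets. Finally, the achievability proof uses randomized secrets, and we have not determined the exponent for deterministic or exactly uniform keys, although the converse applies to them.

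\appendix

\section{Proofs for Section~\ref{sec:var}}

\subsection{A Duality Lemma}

\begin{lemma}\label{lem:dual}
Let $\alpha\in[-\infty,\infty]\setminus\{0,1\}$.
\begin{enumerate}[i)]
\item If $f\ge0$ and $0<\|f\|_\beta<\infty$, then $\int f\,d\nu\le h_\alpha(\nu)\|f\|_\beta$ for $\alpha>1$. The reverse inequality holds for $\alpha<1$.
\item There are functions $f_1,f_2,\dots$, each bounded away from $0$ and $\infty$ and with $\|f_i\|_\beta=1$, such that for every probability measure $\nu$ the value $h_\alpha(\nu)$ equals $\sup_i\int f_i\,d\nu$ if $\alpha>1$, and $\inf_i\int f_i\,d\nu$ if $\alpha<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) is H\"older's inequality or its reverse. For ii), first allow every $f$ bounded away from $0$ and $\infty$. The singular part of $\nu$ is carried by a $P_X$-null set, on which $f$ can be changed without affecting $\|f\|_\beta$. Making $f$ large there settles the case $\alpha>1$, $\nu\not\ll P_X$. Making it small there removes the singular part when $\alpha<1$. It remains to approach $\|\ell\|_\alpha$ by $\E[f\ell]/\|f\|_\beta$, with expectations under $P_X$.

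For finite $\alpha$, let $\ell_N$ be $\ell$ clipped to $[1/N,N]$, and take $f=\ell_N^{\alpha-1}$. Monotone and bounded convergence give $\|\ell_N\|_\alpha\to\|\ell\|_\alpha$. Also,
\[
\E[f\ell]\ge\E[\ell_N^\alpha]-N^{-\alpha}\quad(\alpha>1),\qquad
\E[f\ell]\le\E[\ell_N^\alpha]+N^{\alpha-1}\quad(\alpha<1).
\]
The norm $\|f\|_\beta=\|\ell_N\|_\alpha^{\alpha-1}$ stays away from zero, since $\|\ell\|_\alpha\ge1$ in the first case and $\|\ell_N\|_\alpha\le2$ in the second. Dividing by it proves the claim. For $\alpha=\pm\infty$, take a small constant plus the indicator of a set of positive measure on which $\ell$ approaches its essential supremum or infimum.

Finally, fix a countable algebra generating the $\sigma$-field of $\X$. Its simple functions with positive rational values form a countable family. Each $f$ above is a limit in $(\nu+P_X)$-measure of members of this family, uniformly bounded away from $0$ and $\infty$. Both $\int f\,d\nu$ and $\|f\|_\beta$ pass to the limit. Normalizing the family proves ii).
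\end{proof}

\subsection{Proof of Theorem~\ref{thm:family}}\label{app:family}

\emph{Part i).} The functions $k_u$ form an admissible family, so $\Lambda_{\alpha,r}$ is at most the least constant in~\eqref{eq:families}. A constant $U$ shows that $\Lambda_{\alpha,r}\ge1$.

Conversely, let $f_1,\dots,f_N\ge0$ be bounded and not all null. Choose $\eps>0$ with $\eps\sum_uf_u\le1$, and define a secret with $N+m$ values by
\begin{equation}\label{eq:shatter}
k_u=\eps f_u\quad(u\le N),\qquad k_{N+i}=\frac1m\Big(1-\eps\sum_{u\le N}f_u\Big)\quad(1\le i\le m).
\end{equation}
Then
\[
\Lambda_{\alpha,r}\ge\frac{\eps\,\E|(Tf_u(Y))_u|_r}{\eps\,|(\|f_u\|_\beta)_u|_r+m^{1/r-1}}.
\]
Let $m\to\infty$. Truncation and monotone convergence remove the boundedness assumption.

\emph{Part ii).} We use Maurey's theorem~\cite{Maurey} in the form of~\cite[Theorem 7.1.2]{AK}. Let $T$ be a bounded operator from a Banach space into $L^1(\mu)$, let $1<r<\infty$, and let $\Lambda<\infty$. The following are equivalent:
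\begin{itemize}
\item $\int(\sum_u|Tf_u|^r)^{1/r}d\mu\le\Lambda(\sum_u\|f_u\|^r)^{1/r}$ for all finite families;
\item there is a probability density $q$ such that, for every $f$, the function $Tf$ vanishes almost everywhere on $\{q=0\}$ and $\int_{\{q>0\}}|Tf|^rq^{1-r}d\mu\le\Lambda^r\|f\|^r$.
\end{itemize}
Apply this to $T:L^\beta(P_X)\to L^1(P_Y)$. Since $|Tf|\le T|f|$, nonnegative functions suffice. Since $T1=1$, the density is positive almost surely. Part i) now gives~\eqref{eq:maurey}.

\emph{Part iii).} For a nonzero vector $w\ge0$ and $1\le t\le\infty$, Gibbs' variational principle gives
\[
\log|w|_t=\max_R\{\E_R[\log w]+H(R)/t\}.
\]
Apply it to each of the nested norms in~\eqref{eq:families}. For a family $(f_v)$ we obtain
\begin{align*}
\log\E\big|(Tf_v(Y))_v\big|_r&=\max_R\Big\{H(Y)+\frac{H(V|Y)}r+H(X|V,Y)+\E_R\big[\log\big(P_{XY}(X,Y)f_V(X)\big)\big]\Big\},\\
\log\big|(\|f_v\|_\beta)_v\big|_r&=\max_R\Big\{\frac{H(V)}r-\frac a\beta+\E_R[\log f_V(X)]\Big\}.
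\end{align*}
Any given $R$ attains the second maximum for the family
\[
f_v(x)=R_V(v)^{1/r}\big(R_{X|V}(x|v)/P_X(x)\big)^{1/\beta}.
\]
Subtract the second identity from the first and take the supremum over families. This gives
\[
\log\Lambda_{\alpha,r}=\sup_R\Big\{H(Y)-\frac{I(V;Y)}r+H(X|V,Y)+\E_R[\log P_{XY}(X,Y)]+\frac a\beta\Big\}.
\]
Since $H(X|V,Y)+\E_R[\log P_{XY}(X,Y)]=-a-d-H(Y|V)$, this is~\eqref{eq:entropic}.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

Let $\alpha>1$. Lemma~\ref{lem:dual}~i), applied to $\nu=P_{X|Y=y}$, gives $p(U|Y)\le S_\alpha\max_u\|k_u\|_\beta$. Conversely, apply Theorem~\ref{thm:family}~i) to the first $N$ functions in Lemma~\ref{lem:dual}~ii). Then
\[
\Lambda_{\alpha,\infty}\ge\E\big[\max_{i\le N}Tf_i(Y)\big],
\]
and the right side increases to $S_\alpha$.

Let $\alpha<1$. Lemma~\ref{lem:dual}~i) shows that every ratio in~\eqref{eq:exact2} is at least $S_\alpha$. Conversely, use~\eqref{eq:shatter} with $m=1$ and with $\eps\le1/2$ so small that $k_{N+1}\ge1/2$. The denominator is then $\eps$, so the ratio is at most $\E[\min_{i\le N}Tf_i(Y)]$. This decreases to $S_\alpha$ by bounded convergence.\qed

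\subsection{Proofs of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:Theta}}\label{app:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If the inequality in i) holds, take $q=1$ in~\eqref{eq:maurey}. Conversely, suppose that $\Lambda_{\alpha,r}=1$. Testing a minimizing $q$ with $f=1$ gives $\E[q(Y)^{1-r}]\le1$, so $q=1$ by strict convexity. For $r\le\beta$, Jensen's inequality gives $\|Tf\|_{L^r(P_Y)}\le\|f\|_r\le\|f\|_\beta$.

For ii), put $r'=r/(r-1)$ and $\gamma=\alpha/r'>1$. The conjugate of $\gamma$ is $\gamma'=\beta(r-1)/(r-\beta)$. We may assume that $S_\gamma<\infty$. Write $h(y)=h_\gamma(P_{X|Y=y})$.

Let $\varphi\ge0$ with $\|\varphi\|_\beta=1$. Then $\varphi=(\varphi^\beta)^{1/r}(\varphi^{\beta/\gamma'})^{1/r'}$ and $\|\varphi^{\beta/\gamma'}\|_{\gamma'}=1$. Conditional H\"older and Lemma~\ref{lem:dual} give
\[
T\varphi\le\big(T(\varphi^\beta)\big)^{1/r}h^{1/r'}.
\]
Write a family as $f_u=w_u\varphi_u$ with $w_u=\|f_u\|_\beta$, omitting null functions. Since $\E[T(\varphi_u^\beta)]=1$,
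\[
\E\big|(Tf_u)_u\big|_r\le\E\Big[h^{1/r'}\Big(\sum_uw_u^r\,T(\varphi_u^\beta)\Big)^{1/r}\Big]\le S_\gamma^{1/r'}\,|w|_r.
\]
Thus $\log\Lambda_{\alpha,r}\le I_\gamma/(\gamma'r')$, and $1/(\gamma'r')=1/\beta-1/r$.

If $Y=X$ is finite-valued, take $f_x=w_x\mathbf 1_{\{x\}}$. Then
\[
\Lambda_{\alpha,r}\ge\sup_w\frac{\sum_xP_X(x)w_x}{\big|(w_xP_X(x)^{1/\beta})_x\big|_r}=\Big(\sum_xP_X(x)^{1/\gamma}\Big)^{1/r'}=S_\gamma^{1/r'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Theta}]
The ratio in~\eqref{eq:Theta} is the one in~\eqref{eq:families} for $r=\alpha$ and the family $P_U(u)^{1/\alpha}k_u$. Hence $\Theta_\alpha\le\Lambda_{\alpha,\alpha}$.

Conversely, given bounded $f_u\ge0$ with positive means, use~\eqref{eq:shatter} with $(\E[f_u])^{-1/(\alpha+1)}f_u$ in place of $f_u$. Then $P_U(u)^{1/\alpha}k_u=\eps^{1+1/\alpha}f_u$ for $u\le N$. The other symbols add at most $m^{1/\alpha-1}$ to the denominator. Letting $m\to\infty$ gives $\Theta_\alpha\ge\Lambda_{\alpha,\alpha}$.

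Theorem~\ref{thm:sharp} with $r=\alpha$ now gives~\eqref{eq:sharpTheta} and its equality case. For a dependent pair with $I_\alpha<\infty$, these bounds are strictly below $\exp(I_\alpha/\beta)$, since $I_\alpha>0$ and Sibson's information is nondecreasing in its order. For an independent pair, both sides of~\eqref{eq:Theta} equal $1$.
\end{proof}

\section{Proofs for Section~\ref{sec:guess}}

\subsection{Proof of Theorem~\ref{thm:nogo}}\label{app:nogo}

Fix $m\ge2$ and $0<\eta<1/m$. Let $X$ be uniform on $m$ letters. Let $Y=X$ with probability $\eta$, and let $Y$ be an erasure otherwise. Let $(X',Y')$ consist of two independent pairs:
\begin{itemize}
\item $X_1$ is a uniform bit, and $Y_1$ is its output through a binary symmetric channel with crossover probability $(1-\eta m)/2$;
\item $X_2$ equals $j\in\{1,\dots,m\}$ with probability $2^{-j}$, and equals $0$ with probability $2^{-m}$. The output $Y_2$ equals $X_2$ with probability $2\eta$, and is an erasure otherwise.
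\end{itemize}
Put $\omega=\sum_{j\ge1}2^{-j/\alpha}$. The values of $S_\alpha$ for the three pairs are, respectively,
\[
1+\eta(m^{1/\beta}-1),\qquad
\Big(\frac{(1+\eta m)^\alpha+(1-\eta m)^\alpha}2\Big)^{1/\alpha}=1+O(\eta^2),\qquad
\text{at most }1+2\eta\omega.
\]
By additivity,
\[
\liminf_{\eta\to0}\frac{I_\alpha(X,Y)}{I_\alpha(X',Y')}\ge\frac{m^{1/\beta}-1}{2\omega}.
\]
The ratio therefore exceeds $K$ if we choose $m$ large and then $\eta$ small.

Now let $U-X-Y$, and put $q=p(U)$ and $w=p(U|Y)$. Then
\[
w=q+\eta\big(p(U|X)-q\big),\qquad q\le p(U|X)\le\min\{1,mq\}.
\]
We first find $U'$ with $p(U')=q$ and $p(U'|Y')\ge w$.
\begin{itemize}
\item If $q\le1/2$, let $U'=X_1$ with probability $2q$. Otherwise let $U'$ be uniform on sufficiently many new symbols. Then $p(U')=q$ and $p(U'|Y')\ge q(1+\eta m)\ge w$.
\item If $1/2<q\le1-1/(2m)$, choose $j\le m$ with $2^{-j}\le1-q\le2^{1-j}$. Let $U'$ be binary, with $\Pr(U'=1)=1-q$ and $U'=1$ whenever $X_2=j$. Guessing $1$ exactly when $Y_2=j$ succeeds with probability $q+2\eta2^{-j}\ge q+\eta(1-q)\ge w$.
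\item If $q>1-1/(2m)$, the most likely value $u$ satisfies $1-k_u(x)\le m(1-q)<1/2$ for every $x$. Hence $w=q$, and an independent $U'$ with the law of $U$ suffices.
\end{itemize}
Finally, replace $U'$ with probability $t$ by an independent copy. This preserves $p(U')$ and moves $p(U'|Y')$ continuously to $q$ as $t\to1$. Some $t$ gives exactly $w$.

The inclusion follows. For any $\Phi$, the supremum for $(X,Y)$ is then at most the supremum for $(X',Y')$. Since $K$ is arbitrary, this proves the last assertion.\qed

\subsection{Proof of Theorem~\ref{thm:exponent}}\label{app:exponent}

\paragraph{Converse.}
Fix an admissible $(U,M)$ and an optimal deterministic guess $\hat u(Y^n,M)$. Put $\delta=-\log p(U|Y^n,M)$. Let $\tilde P$ be the law of $(U,M,X^n,Y^n)$ conditioned on a correct guess. All entropies and expectations in this part are under $\tilde P$. We have $D(\tilde P\|P)=\delta$ and $H(U|Y^n)\le H(M)\le nL$.

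Let $J$ be uniform on $\{1,\dots,n\}$ and independent of the other variables. Put
\[
X=X_J,\qquad Y=Y_J,\qquad Z=(J,Y^{J-1},X_{J+1}^n),\qquad V=(U,Z).
\]
This defines a test distribution $R$. With $\xi_X=-\E[\log P_X(X)]$ and $\xi_W=-\E[\log W(Y|X)]$,
\[
a=\xi_X-H(X|V),\qquad b=\xi_X-H(X|Z),\qquad d=\xi_W-H(Y|X,V).
\]

Discarding $M$ and using the chain rule gives $\delta\ge\delta_1+\delta_2$, where
\[
\delta_1=D(\tilde P_{UX^n}\|P_{UX^n}),\qquad \delta_2=n\xi_W-H(Y^n|X^n,U).
\]
We claim that
\begin{equation}\label{eq:four}
\delta_1\ge\max\big\{n\xi_X-H(X^n),\ nA-H(U),\ nB-H(U|X^n),\ nC+n\xi_X-H(U,X^n)\big\}.
\end{equation}
The first two bounds follow by passing to the marginals of $X^n$ and $U$. For the others, write
\[
\delta_1=D(\tilde P_{X^n}\|P_X^n)-H(U|X^n)-\E[\log k_U(X^n)].
\]
The fourth bound follows from $k_u\le e^{-nC}$. The third follows from the Donsker--Varadhan inequality, which gives
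\[
\E\big[\log\max_uk_u(X^n)\big]-D(\tilde P_{X^n}\|P_X^n)\le\log p(U|X^n)\le-nB.
\]

The Csisz\'ar sum identity states that $\sum_iI(X_i;Y^{i-1}|X_{i+1}^n)=\sum_iI(Y_i;X_{i+1}^n|Y^{i-1})$. Denote the common value by $n\sigma$. Then
\begin{equation}\label{eq:sigma}
H(X^n)=n\big(H(X|Z)+\sigma\big),\qquad H(Y^n)=n\big(H(Y|Z)+\sigma\big).
\end{equation}
Since $H(X^n)\le nH(X)$ and $H(Y^n)\le nH(Y)$, we have $\sigma\le s$. Expanding $Y^n$ forwards and $X^n$ backwards by the chain rule also gives
\[
H(Y^n|X^n,U)\le nH(Y|X,V),\qquad H(X^n|Y^n,U)\le nH(X|Y,V),\qquad H(Y^n|U)\ge nH(Y|V).
\]
Hence $\delta_2\ge nd$, and
\[
H(U)\le H(Y^n)-H(Y^n|U)+nL\le n(c+\sigma+L).
\]
With~\eqref{eq:sigma}, the first two terms of~\eqref{eq:four} yield
\[
\delta/n\ge d+b-\sigma,\qquad \delta/n\ge d+A-c-\sigma-L.
\]
For the remaining terms, observe that
\begin{align*}
\delta_2-H(U,X^n)&=n\xi_W-H(Y^n)-H(U|Y^n)-H(X^n|Y^n,U)\\
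&\ge n\big(\xi_W-H(Y|Z)-\sigma-L-H(X|Y,V)\big)\\
&=n\big(d-H(X|V)-c-\sigma-L\big).
\end{align*}
Adding $nB+H(X^n)$ and $nC+n\xi_X$, respectively, we obtain
\[
\delta/n\ge d+B+a-b-c-L,\qquad \delta/n\ge d+C+a-c-\sigma-L.
\]
Since $\sigma\le s$, the four bounds give $\delta\ge nE(A,B,C,L)$.

\paragraph{Achievability.}
Fix the alphabet of $V$ and the function defining $Z$. The objective in~\eqref{eq:E} is continuous in $R$, and $R$ is a limit of $n$-types supported within its support. It therefore suffices to attain the objective, up to a polynomial factor, when $R$ is an $n$-type.

Let $\kappa=(n+1)^{|\V||\X||\Y|}$, and denote type classes by $\cT$. In this part, $x,y,v,z$ denote sequences. We use the standard estimates $e^{nH(X|V)}/\kappa\le|\cT_{X|V}(v)|\le e^{nH(X|V)}$ and their analogues~\cite{CK}. Put
\begin{gather*}
t=\max\{C,\ A-a,\ B+s-b\},\qquad \tau=\min\{c+L,\ a-b+t\},\\
\theta=\tfrac12e^{-nt},\qquad N_1=\lfloor e^{ns}\rfloor,\qquad N_2=\lfloor e^{n\tau}\rfloor.
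\end{gather*}
Both $t$ and $\tau$ are nonnegative.

Draw $z_1,\dots,z_{N_1}$ independently and uniformly from $\cT_Z$. For each $i$, draw $v_{i1},\dots,v_{iN_2}$ independently and uniformly from $\cT_{V|Z}(z_i)$. Give each index $u=(i,l)$ an independent uniform colour from a set of size $\lfloor e^{nL}\rfloor$. Let $N_X(x)$ count the indices $u$ with $x\in\cT_{X|V}(v_u)$, and define
\[
k_u(x)=\frac{\theta\,\mathbf 1\{x\in\cT_{X|V}(v_u)\}}{1+\theta N_X(x)}.
\]
Divide the remaining probability equally among $m\ge2e^{n\max\{A,B,C\}}$ new symbols. The hint is the colour of $U$, and is a fixed colour on the new symbols.

For every codebook,
\begin{align*}
\pmax(U|X^n)&\le\max\{\theta,1/m\},\\
p(U)&\le\max\{\theta e^{-na},1/m\},\\
p(U|X^n)&\le\theta N_1e^{-nb}+1/m.
\end{align*}
The last bound uses $\cT_{X|V}(v_{il})\subseteq\cT_{X|Z}(z_i)$. By the choice of $t$ and $m$, the constraints~\eqref{eq:constraints} hold.

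The guesser chooses uniformly among the indices $u'$ that have the announced colour and satisfy $y\in\cT_{Y|V}(v_{u'})$. Let $N_Y(y,u)$ be their number when the colour is that of $u$. An optimal guess does at least as well, so
\begin{equation}\label{eq:success}
p(U|Y^n,M)\ge\sum_u\ \sum_{(x,y)\in\cT_{XY|V}(v_u)}\frac{\theta\,P_{XY}^n(x,y)}{(1+\theta N_X(x))\,N_Y(y,u)}.
\end{equation}

Condition on $v_u$, and fix $(x,y)\in\cT_{XY|V}(v_u)$. Another codeword $v'$ with the same first index satisfies $x\in\cT_{X|V}(v')$ with probability at most $\kappa e^{-n(a-b)}$. For a codeword with a different first index, this probability is at most $\kappa e^{-nI(V;X)}\le\kappa e^{-n(s+a-b)}$. The corresponding bounds for $y$ are $\kappa e^{-nc}$ and $\kappa e^{-n(s+c)}$. The conditional expectations therefore satisfy
\begin{align*}
\E[N_X(x)]&\le1+2\kappa e^{n(\tau-a+b)}\le1+2\kappa e^{nt},\\
\E[N_Y(y,u)]&\le1+\frac{2\kappa e^{n(\tau-c)}}{\lfloor e^{nL}\rfloor}\le5\kappa.
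\end{align*}
In particular, $1+\theta\,\E[N_X(x)]\le3\kappa$.

The function $(w_1,w_2)\mapsto1/(w_1w_2)$ is convex on the positive quadrant, and $P_{XY}^n(\cT_{XY|V}(v_u))\ge e^{-n(a+d)}/\kappa$. By Jensen's inequality, the average of the right side of~\eqref{eq:success} over codebooks is at least
\[
\frac{N_1N_2\,\theta\,e^{-n(a+d)}}{15\kappa^3}\ge\frac{e^{-n(d+a+t-s-\tau)}}{120\kappa^3}.
\]
Some codebook attains this bound. Finally,
\[
a+t-s-\tau=\max\{b-s,\ a+t-s-c-L\},
\]
and substituting the definition of $t$ gives the maximum in~\eqref{eq:E}.

\paragraph{The case $B\le C$.}
We have $D(R_X\|P_X)=b-I(Z;X)\le b-s$ and $I(V;Y)=c+I(Z;Y)\ge c+s$. Hence replacing $Z$ by a constant does not increase the first, second or fourth term in~\eqref{eq:E}. After this replacement the third term is at most the fourth, because $b\ge0$ and $B\le C$. This proves~\eqref{eq:Esimple}.\qed

\subsection{Proof of Theorem~\ref{thm:regularized}}\label{app:regularized}

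Let $(\mu_1,\mu_2)$ be $(0,\beta-1)$, $(\beta-1,0)$ or $(0,0)$, according to the limit considered. Put
\[
\Xi=\sup_{A,B,C\ge0}\big\{A+\mu_1B+\mu_2C-\beta E(A,B,C,0)\big\}.
\]
Given $n$ and $U$, choose $A,B,C$ so that~\eqref{eq:constraints} holds with equality. The converse in Theorem~\ref{thm:exponent} shows that the $n$th term of the sequence is at most $\Xi$. Achievability, for each fixed $(A,B,C)$, shows that the lower limit is at least $\Xi$.

It remains to compute $\Xi$. Since $E$ is nondecreasing in $B$ and $C$, a rate with zero weight can be set to zero. We optimize over the rates for fixed $(R,Z)$, and write $\lambda$ for the inner maximum in~\eqref{eq:E} or~\eqref{eq:Esimple}.

\paragraph{Proof of~\eqref{eq:reg1}.}
Here $B=0$, so~\eqref{eq:Esimple} applies. We have $A\le\lambda+I(V;Y)$ and $C\le\lambda+I(V;Y)-a$. Both can be equalities when $\lambda$ is large. Hence, by~\eqref{eq:entropic} and~\eqref{eq:exact},
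\begin{equation}\label{eq:Ient}
\Xi=\max_R\big\{\beta I(V;Y)-\beta d-(\beta-1)a\big\}=\beta\log\Lambda_{\alpha,\infty}=I_\alpha(X,Y).
\end{equation}

\paragraph{Proof of~\eqref{eq:reg2}.}
Here $C=0$. The same argument, applied to the second and third terms in~\eqref{eq:E}, gives
\[
\Xi=\sup_{R,Z}\big\{c+s+(\beta-1)\big(c-I(V;X|Z)\big)-\beta d\big\}.
\]
Take $Z$ constant. For every input distribution $P'_X$ we have $I(V;X)\le D(R_{X|V}\|P'_X|R_V)$. Applying~\eqref{eq:Ient} to $P'_XW$ gives $\Xi\ge I_\alpha^*$.

For the upper bound, put $\Delta=I(V;Y|X,Z)$ and $d'=D(R_{Y|XZ}\|W|R_{XZ})$. Then
\[
c+s\le I(V;Y)\le I(X,Z;Y)+\Delta,\qquad c-I(V;X|Z)\le\Delta,\qquad d=d'+\Delta.
\]
So, for every $Q_Y$ of full support, the objective is at most
\[
I(X,Z;Y)-\beta d'\le D(R_{Y|XZ}\|Q_Y|R_{XZ})-\beta d'\le\max_xD_\alpha(W(\cdot|x)\|Q_Y).
\]
The last step uses $D(R\|Q)-\beta D(R\|P)\le D_\alpha(P\|Q)$~\cite[Lemma 2.1]{EGI}. The infimum of the right side over $Q_Y$ is $I^*_\alpha$~\cite[Proposition 1]{Csiszar}.

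\paragraph{Proof of~\eqref{eq:reg3}.}
Here $B=C=0$. Put
\[
\lambda_0=\max\{D(R_X\|P_X),\ a-I(V;Y)\}=a-I(V;Y)+\big[I(V;Y)-I(V;X)\big]^+,
\]
where we used $D(R_X\|P_X)=a-I(V;X)$. Since $\lambda=\max\{\lambda_0,A-I(V;Y)\}$,
\[
A-\beta\lambda\le I(V;Y)-(\beta-1)\lambda_0,
\]
with equality at $A=I(V;Y)+\lambda_0$. This gives $\Xi=G_\alpha(X,Y)$. Comparing~\eqref{eq:G} with~\eqref{eq:Ient} shows that $G_\alpha\le I_\alpha$.

\paragraph{The equality case.}
Put
\[
w(y)=\Big(\sum_xP_X(x)W(y|x)^\alpha\Big)^{1/\alpha},\qquad
R^\star(x,y)=\frac{P_X(x)W(y|x)^\alpha\,w(y)^{1-\alpha}}{S_\alpha}.
\]
Then $R^\star$ is a distribution with the same support as $P_{XY}$, and $R^\star_Y=w/S_\alpha$. Expanding the entropies gives, for every test distribution,
\begin{align*}
\beta I(V;Y)-\beta d-(\beta-1)a
={}&I_\alpha(X,Y)-\beta D(R_Y\|R_Y^\star)-(\beta-1)D(R_{X|Y}\|R^\star_{X|Y}|R_Y)\\
&-I(X;Y|V)-(\beta-1)I(V;X|Y).
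\end{align*}
The maximum in~\eqref{eq:G} is attained. Hence $G_\alpha=I_\alpha$ if and only if some $R$ with $R_{XY}=R^\star$ satisfies
\[
I(X;Y|V)=I(V;X|Y)=0,\qquad I(V;Y)\le I(V;X).
\]
Since $I(V;Y)-I(V;X)=I(V;Y|X)-I(V;X|Y)$, these conditions are equivalent to
\begin{equation}\label{eq:triple}
I(X;Y|V)=I(V;X|Y)=I(V;Y|X)=0.
\end{equation}

Let $K$ be the common part. The last two equalities in~\eqref{eq:triple} give $R_{V|X=x}=R_{V|X=x,Y=y}=R_{V|Y=y}$ on every edge of the support graph. Thus $V$ is conditionally independent of $(X,Y)$ given $K$. As $K$ is a function of $X$,
\[
I(X;Y|K)=I(X;Y|K,V)\le I(X;Y|V)=0.
\]
Conversely, if $I(X;Y|K)=0$ under $R^\star$, then $V=K$ satisfies~\eqref{eq:triple}.

Finally, conditional independence given $K$ means that the probability matrix has rank one on each component. The matrix $R^\star$ is obtained from $P_{XY}$ by taking entrywise $\alpha$th powers and rescaling rows and columns by positive numbers. It therefore has this property exactly when $P_{XY}$ does.\qed

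\end{document}
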